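\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Mod}{\mbox{\rm -Mod}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\rk}{\medskip\noindent{\bf Remark.} }

\begin{document}

\title[Injective representations of arbitrary quivers]{Injective representations of arbitrary quivers. Local criteria and applications}
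\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all source injective representation quivers: they are the quivers without oriented cycles in which no infinite path branches infinitely often. We also find all quivers whose indecomposable injective representations come from vertices, finite or at infinity, and we describe the injective and the Gorenstein injective representations of every quiver over a left noetherian ring.
\end{abstract}
\maketitle

\section{Introduction}

Ever since Gabriel's work on quivers of finite representation type \cite{Gabriel}, a basic method of the subject has been to recognize properties of a representation from the maps around each vertex. For infinite quivers, and with modules over any ring in place of vector spaces, this method was developed in \cite{EnHer}, \cite{EnEst} and \cite{EEG}. If $X$ is an injective representation, then each module $X(v)$ is injective and each map $X(v)\to\prod_{s(a)=v}X(t(a))$ is a split epimorphism. Enochs, Estrada and Garc\'{\i}a Rozas \cite{EEG} introduced the class $\mathfrak I$ of source injective representation quivers, for which these two conditions are also sufficient. They posed the problem of describing this class, and in particular the trees in it.

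Only partial answers seem to be known. In \cite{EEG} membership in $\mathfrak I$ is proved for right rooted quivers, for the infinite lines and for barren trees (see, however, Example \ref{comb} below). Enochs, Estrada and \"Ozdemir \cite[Section 5]{EEO} showed that a non-barren tree with finitely many arrows at each vertex is not in $\mathfrak I$. The right rooted case was extended to cotorsion pairs by Holm and J{\o}rgensen \cite[Theorem B]{HJ}, and to Gorenstein injective representations over any ring by Eshraghi, Hafezi and Salarian \cite[Theorem 3.5.1]{EHS}. The indecomposable injective representations were classified for trees in \cite[Theorem 3.2]{EEG} and for transfinite trees in \cite{EEO}. Jiao \cite{Jiao} classified them in the category of pointwise finite dimensional representations of an interval finite quiver over a field.

Our main result, Theorem \ref{main}, solves the problem for all quivers. A quiver lies in $\mathfrak I$ if and only if it has no oriented cycles and each infinite path passes through only finitely many vertices that emit more than one arrow. For any other quiver the local description fails over every nonzero ring. In the same section we find exactly when the theorem of Holm and J{\o}rgensen holds for a cotorsion pair of modules.

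Before this, in Section \ref{indec}, we show that the classification of indecomposable injectives known for trees holds for a quiver precisely when it has no infinite sequence of vertices each joined to the next by two different paths.

Section \ref{arbitrary} deals with quivers outside $\mathfrak I$. There we replace the arrows leaving a vertex by an arbitrary set of pairwise incomparable paths, and we determine all pairs of a quiver and a ring for which this characterizes injectivity. They include every tree over every left noetherian ring. Adding lower order terms to the paths gives a criterion which is valid for all quivers if and only if the ring has left Gabriel dimension. In Section \ref{gorenstein} we carry these criteria over to Gorenstein injective representations. The first two need no further hypothesis on the ring, and the third is obtained over left noetherian rings.

The main tool is the theorem of Eklof and Trlifaj \cite{ET}. It turns the validity of an injectivity criterion into a question about the subrepresentations that an arbitrary representation must contain. Conditions on quivers close to ours occur in the study of semisimple Leavitt path algebras \cite{AAPS} and of type I graph $C^*$-algebras \cite{Ephrem}, although we use no results from these theories.

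\section{Preliminaries}

Throughout, $R$ is a ring with $1\neq0$ and modules are left $R$-modules. We write $E(N)$ for the injective envelope of $N$ and $\Inj$ for the class of injective modules.

A quiver $Q=(V,\Gamma,s,t)$ may be infinite and may have loops and multiple arrows. Let $\Gamma_v$ be the set of arrows with source $v$. We call $v$ \emph{branching} if $|\Gamma_v|\geq2$. Paths are written from right to left, and $Q(v,w)$ is the set of paths from $v$ to $w$, including the trivial path if $v=w$. A path $rp$ \emph{extends} $p$, and two paths are \emph{comparable} if one extends the other. An \emph{infinite path} is a sequence $\pi=\cdots a_2a_1$ of composable arrows, with repetitions allowed. We denote its vertices by $v_n=s(a_{n+1})$, $n\geq0$. The quiver is \emph{right rooted} if it has no infinite path.

The representations of $Q$ form a Grothendieck category $(Q,R\Mod)$. We call the modules $X(v)$ the \emph{values} of $X$, and we write $px$ for $X(p)(x)$. The \emph{support} of $X$ is the set of vertices with nonzero value. For a class $\cC$ of modules, $(Q,\cC)$ is the class of representations with values in $\cC$.

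Evaluation at $v$ has an exact left adjoint $F_v$ and an exact right adjoint $e_*^v$ (see \cite{Mitchell} and \cite{EnHer}). Here $F_v(N)(w)=\bigoplus_{p\in Q(v,w)}pN$, where each $pN$ is a copy of $N$. The module $e_*^v(N)(w)$ consists of all functions $\xi:Q(w,v)\to N$, and $(a\xi)(r)=\xi(ra)$. Thus
\[
\Ext^i(F_v(N),X)\cong\Ext^i_R(N,X(v)),\qquad \Ext^i(M,e_*^v(N))\cong\Ext^i_R(M(v),N).
\]
Every representation $M$ has the standard resolution
\begin{equation}\label{std}
0\to\bigoplus_{a\in\Gamma}F_{t(a)}(M(s(a)))\to\bigoplus_{v\in V}F_v(M(v))\to M\to0.
\end{equation}
It follows that a representation with injective values has injective dimension at most one.

Orthogonal classes are taken with respect to $\Ext^1$. An object is \emph{$\cS$-filtered} if it is the union of a continuous well-ordered chain, starting at $0$, whose successive quotients are isomorphic to members of $\cS$. We use two results of Eklof and Trlifaj \cite{ET}; see \cite[Section 2]{SaSt} for a version that covers $(Q,R\Mod)$.
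\begin{enumerate}
\item[(E1)] If $C$ is $\cS$-filtered and $X\in\cS^\perp$, then $\Ext^1(C,X)=0$.
\item[(E2)] If $\cS$ is a set containing all the $F_v(R)$, then for every $M$ there is an exact sequence $0\to Y\to C\to M\to0$ with $Y\in\cS^\perp$ and $C$ an $\cS$-filtered representation.
\end{enumerate}

An \emph{antichain at $v$} is a possibly empty set $A$ of pairwise incomparable paths with source $v$. Let $\Theta_A$ be the set of paths with source $v$ that extend no member of $A$. Every set of paths with source $v$ that is closed under initial segments equals $\Theta_A$ for a unique $A$. For a module $N$ there is an exact sequence
\begin{equation}\label{mono}
0\to\bigoplus_{p\in A}F_{t(p)}(N)\to F_v(N)\to S_A(N)\to0,
\end{equation}
in which $S_A(N)(w)=\bigoplus_{q\in\Theta_A,\,t(q)=w}qN$. We call $S_A(N)$ a \emph{monomial} representation. For $A=\emptyset$ it is $F_v(N)$. For $A=\Gamma_v$ it is the \emph{stalk}, which has value $N$ at $v$ and on which all arrows act as zero. If $\Theta_A$ is the set of initial segments of an infinite path $\pi$, we write $S_\pi(N)$.

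We shall often use the following alternative. If a representation contains no nonzero stalk, then no nonzero element is killed by all arrows. In that case every nonzero element $x$ \emph{survives} along some infinite path, that is, $a_n\cdots a_1x\neq0$ for all $n$.

For a representation $X$, let $\psi_A^X:X(v)\to\prod_{p\in A}X(t(p))$ be the map induced by the $X(p)$. Parts i) and ii) of the next result are \cite[Proposition 2.1]{EEG}.

\begin{prop}\label{nec}
If $X$ is an injective representation, then:
\begin{enumerate}
\item[i)] $X(v)$ is injective for every vertex $v$;
\item[ii)] $\psi^X_{\Gamma_v}$ is a split epimorphism for every vertex $v$;
\item[iii)] $\psi^X_A$ is a split epimorphism for every antichain $A$.
\end{enumerate}
\end{prop}
\pf Part i) holds because $F_v$ is exact. For iii), and hence ii), apply $\Hom(-,X)$ to \eqref{mono} with $N=\prod_{p\in A}X(t(p))$. \epf

\begin{defn}[\cite{EEG}]
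A quiver is a \emph{source injective representation quiver} if i) and ii) characterize its injective representations over every ring. The class of these quivers is denoted by $\mathfrak I$.
\end{defn}

We consider two families of antichains. The family $\cT_\loc$ consists of the empty antichain and $\Gamma_v$ at each vertex $v$, and $\cT_\all$ consists of all antichains. Let $\cT$ be either family and let $\cD$ be a class of modules. Then $\Psi_\cT(\cD)$ denotes the class of all $X$ such that $\psi_A^X$ is surjective with kernel in $\cD$ for every $A\in\cT$. We abbreviate the two cases to $\Psi_\loc$ and $\Psi_\all$. The empty antichain at $v$ gives the condition $X(v)\in\cD$. So $\Psi_\loc(\Inj)$ is defined by i) and ii), and $\Psi_\all(\Inj)$ by i) and iii).

\begin{lem}\label{ext}
If $\cC$ is a class of modules containing $R$, then
\[
\Psi_\cT(\cC^\perp)=\{S_A(N):A\in\cT,\ N\in\cC\}^\perp.
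\]
\end{lem}
\pf By \eqref{mono}, $\Ext^1(S_A(R),X)$ is the cokernel of $\psi^X_A$, and $\Hom(S_A(N),X)\cong\Hom_R(N,\Ker\psi^X_A)$ naturally in $X$. Suppose that $\psi^X_A$ is surjective, and let $J$ be an injective resolution of $X$. By Proposition \ref{nec},
\[
0\to\Ker\psi_A^J\to J(v)\to\prod_{p\in A}J(t(p))\to0
\]
is an exact sequence of complexes of injective modules. Its cohomology sequence shows that $\Ker\psi^J_A$ is an injective resolution of $\Ker\psi_A^X$. Hence $\Ext^1(S_A(N),X)\cong\Ext^1_R(N,\Ker\psi^X_A)$. \epf

\begin{lem}\label{test}
\begin{enumerate}
\item Let $\cS$ be a class of representations such that every nonzero representation has a nonzero subrepresentation that embeds in a member of $\cS$. Then every $X\in\cS^\perp$ with injective values is injective.
\item If $0\neq M\in{}^\perp\Psi_\cT(\Inj)$, then $M$ embeds in a representation filtered by representations $S_A(N)$ with $A\in\cT$. Moreover, some nonzero subrepresentation of $M$ embeds in one such $S_A(N)$.
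\end{enumerate}
\end{lem}
\pf (1) Since $X$ has injective dimension at most one, ${}^\perp X$ is closed under subrepresentations. Applying the hypothesis to successive quotients, we see that every representation is ${}^\perp X$-filtered. Now use (E1).

(2) Let $\cS$ consist of the $S_A(R/I)$ with $A\in\cT$ and $I$ a left ideal. By Lemma \ref{ext} and Baer's criterion, $\cS^\perp=\Psi_\cT(\Inj)$. So the sequence in (E2) splits and $M$ embeds in $C$. Let $(C_\alpha)$ be the filtration of $C$. The first term that meets $M$ nontrivially has the form $C_{\alpha+1}$, and $M\cap C_{\alpha+1}$ embeds in $C_{\alpha+1}/C_\alpha$. \epf

\begin{defn}
A \emph{chain of bigons} in $Q$ is an infinite sequence of vertices $u_0,u_1,\dots$, not necessarily distinct, with $|Q(u_n,u_{n+1})|\geq2$ for all $n$.
\end{defn}

An oriented cycle gives a chain of bigons, and a tree has none. If $Q$ has no chain of bigons, then
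\begin{equation}\label{min}
\text{each nonempty $Z\subseteq V$ contains a vertex $u$ with $|Q(u,w)|\leq1$ for all $w\in Z$.}
\end{equation}

\begin{lem}\label{bigon}
Suppose that $Q$ has a chain of bigons, and let $N\neq0$ be a module. There is a nonzero representation $M$, all of whose values are $N$ or $0$, such that no nonzero subrepresentation of $M$ embeds in a monomial representation. If $N$ is simple, $M$ can be taken uniform.
\end{lem}
\pf Choose a chain of bigons and paths $p_n\neq q_n$ from $u_n$ to $u_{n+1}$. If $Q$ has an oriented cycle $c$, make the particular choice $u_n=s(c)$, $p_n=c$ and $q_n$ trivial. Let $Q'$ be the subquiver formed by the vertices and arrows of all these paths. Let $M$ be $N$ on the vertices of $Q'$, the identity on the arrows of $Q'$, and zero elsewhere.

Each vertex of $Q'$ has a path inside $Q'$ to $u_n$ for all large $n$. So a nonzero subrepresentation of $M$ is nonzero at $u_n$ for all large $n$. This shows that $M$ is uniform when $N$ is simple. It also shows that every nonzero subrepresentation contains an element $x$ with $p_nx=q_nx\neq0$ for some $n$.

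A monomial representation has no such element. In the case of a cycle, $cx=x$ is impossible for $x\neq0$, as one sees from a shortest path occurring in $x$. If $Q$ has no oriented cycles, a path meets $u_n$ at most once. Then $p_nr\neq q_nr'$ for all paths $r,r'$ ending at $u_n$, so $p_nx$ and $q_nx$ involve disjoint sets of components. \epf

\section{Indecomposable injective representations}\label{indec}

We first extend the vertices at infinity of \cite[Section 3]{EEG} from trees to all quivers. Two infinite paths are \emph{equivalent} if they agree after finitely many initial arrows are deleted from each (compare \cite{Jiao}). A \emph{vertex at infinity} is an equivalence class.

Let $\pi$ be an infinite path and $N$ a module. Let $e_*^\pi(N)(z)$ be the module of all functions from $\varinjlim_nQ(z,v_n)$ to $N$, the transition maps being $r\mapsto a_{n+1}r$. Arrows act by $(a\xi)([r])=\xi([ra])$. Then $e_*^\pi(N)=\varprojlim e_*^{v_n}(N)$, and so
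\begin{equation}\label{adj}
\Hom(M,e_*^\pi(N))\cong\Hom_R(\varinjlim M(v_n),N).
\end{equation}
Thus $e_*^\pi$ is an exact functor with an exact left adjoint, and it preserves injectives. Up to isomorphism it depends only on the class $w$ of $\pi$, and we also write it as $e_*^w$.

For a finite vertex $w$, the functions supported on the trivial path form a copy of the stalk $S_{\Gamma_w}(N)$ in $e_*^w(N)$. Similarly, let $N_k\subseteq e_*^\pi(N)(v_k)$ consist of the functions supported on the class of the trivial path in $Q(v_k,v_k)$. The arrow $a_{k+1}$ maps $N_k$ isomorphically onto $N_{k+1}$, and all other arrows kill $N_k$. If $v_k=v_l$ with $k\neq l$, the two classes are different, since their representatives in $Q(v_k,v_n)$ have different lengths. So the $N_k$ form a copy of $S_\pi(N)$ in $e_*^\pi(N)$.

\begin{prop}\label{env}
Suppose that $Q$ has no chain of bigons. Then $e_*^v(E(N))$ is an injective envelope of $S_{\Gamma_v}(N)$ for each vertex $v$, and $e_*^\pi(E(N))$ is an injective envelope of $S_\pi(N)$ for each infinite path $\pi$.
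\end{prop}
\pf Put $E=E(N)$. As $Q$ has no oriented cycles, $e_*^v(E)(v)=E$. If $\xi$ is an element of $e_*^v(E)$ with $\xi(r)\neq0$, then $r\xi$ is a nonzero element of $E$, and so has a nonzero multiple in $N$. This proves the first claim.

For the second, apply \eqref{min} to the vertices of $\pi$. We get $k$ such that $|Q(v_m,v_n)|=1$ whenever $k\leq m\leq n$. Hence $e_*^\pi(E)(v_m)=E$ for $m\geq k$. A nonzero element $\xi$ of $e_*^\pi(E)$ satisfies $\xi([r])\neq0$ for some path $r$ ending at such a $v_m$, and we conclude as before. \epf

\begin{thm}\label{indthm}
The following are equivalent for a quiver $Q$ and a ring $R$.
\begin{enumerate}
\item $Q$ has no chain of bigons.
\item Every indecomposable injective representation is isomorphic to $e_*^w(E)$ for some vertex $w$, finite or at infinity, and some indecomposable injective module $E$.
\end{enumerate}
When these conditions hold, all such $e_*^w(E)$ are indecomposable, and each determines $w$ and the isomorphism class of $E$.
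\end{thm}
\pf (1)$\Rightarrow$(2). Let $X$ be an indecomposable injective. Then $X$ is uniform, and is the injective envelope of each of its nonzero subrepresentations. We claim that $X$ contains a nonzero stalk or a nonzero $S_\pi(N)$.

Suppose that it contains no nonzero stalk. Choose $u$ by applying \eqref{min} to the support of $X$, and put $N=X(u)$. Let $p,q$ be paths with $pN\neq0$ and $qN\neq0$. The subrepresentations generated by $pN$ and $qN$ meet, so $p$ and $q$ have extensions ending at a common vertex of the support. These extensions coincide by the choice of $u$, and therefore $p$ and $q$ are comparable. Every nonzero element of $N$ survives along some infinite path. It follows that all of them survive along the same path $\pi$, and that every path which is not an initial segment of $\pi$ kills $N$. The vertices of $\pi$ are distinct, so $N$ generates a copy of $S_\pi(N)$. This proves the claim.

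By Proposition \ref{env}, $X\cong e_*^w(E(N))$ for some $w$ and $N$. The module $E(N)$ is indecomposable because $X$ is.

(2)$\Rightarrow$(1). If $Q$ has a chain of bigons, take the uniform representation $M$ that Lemma \ref{bigon} gives for a simple module. Its injective envelope is indecomposable and contains no nonzero monomial representation, since this would meet $M$. But every nonzero $e_*^w(E)$ contains one.

Finally, assume (1) and let $E$ be an indecomposable injective module. Then $S_{\Gamma_v}(E)$ and $S_\pi(E)$ are uniform, so their envelopes are indecomposable. If two such envelopes are isomorphic, the two monomial representations have isomorphic nonzero subrepresentations. From such a subrepresentation we recover $E$ as the envelope of any nonzero value. We recover $w$ from the support in the finite case, and from the arrows that act nontrivially in the infinite case. \epf

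\section{Source injective representation quivers}

We now determine the class $\mathfrak I$.

\begin{thm}\label{main}
The following are equivalent for a quiver $Q$.
\begin{enumerate}
\item $Q$ is a source injective representation quiver.
\item Conditions {\rm i)} and {\rm ii)} characterize the injective representations of $Q$ over some nonzero ring.
\item $Q$ has no oriented cycles, and every infinite path of $Q$ passes through only finitely many branching vertices.
\end{enumerate}
\end{thm}
\pf The implication (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Let $R$ be a ring as in (2), and suppose that (3) fails. By Lemma \ref{test}(2) it is enough to find $M\neq0$ such that no nonzero subrepresentation of $M$ embeds in a stalk or in some $F_v(N)$. If $Q$ has an oriented cycle, Lemma \ref{bigon} provides such an $M$ with values $R$ or $0$.

Otherwise there is an infinite path $\pi$ whose vertices are distinct and include infinitely many branching ones. Let $M=S_\pi(R)$. A nonzero subrepresentation of $M$ contains a nonzero element $x$ at some branching vertex $v_n$. Then $a_{n+1}x\neq0$, while $bx=0$ for another arrow $b\in\Gamma_{v_n}$. This cannot happen in a stalk, where all arrows act as zero. Nor can it happen in $F_v(N)$, where all arrows act injectively.

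(3)$\Rightarrow$(1). Let $R$ be any ring. By Lemmas \ref{ext} and \ref{test}(1) it is enough to show that every $M\neq0$ contains a nonzero stalk or a nonzero $F_v(N)$. Suppose that $M$ contains no nonzero stalk. Then some nonzero element survives along an infinite path. By (3), after moving far enough along this path, we have an element $0\neq x\in M(v_0)$ and an infinite path $\pi$ from $v_0$ without branching vertices. Each arrow of $\pi$ is the only arrow at its source. It therefore acts injectively, since its kernel would be a stalk. The only paths with source $v_0$ are the initial segments of $\pi$, and they end at distinct vertices. So $x$ generates a copy of $F_{v_0}(Rx)$. \epf

In particular, a tree lies in $\mathfrak I$ if and only if none of its infinite paths branches infinitely often. The tree consisting of infinitely many infinite paths leaving a common root is an example that is neither right rooted nor barren. If each vertex of a tree emits finitely many arrows, then by K\"onig's lemma the condition says that there are only finitely many branching vertices.

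\begin{ex}\label{comb}
Let $Q$ be the comb, with arrows $v_n\to v_{n+1}$ and $v_n\to w_n$ for $n\geq0$. By Theorem \ref{main}, $Q\notin\mathfrak I$. Explicitly, let $k$ be a field and put $X(w_n)=k$ and $X(v_n)=\bigoplus_{i\geq n}k$, with the projections as maps. Then $X$ satisfies i) and ii). It is not injective, because replacing the sums by products gives a proper essential extension.

In \cite{EEG} a tree is called barren if the number of vertices at distance $n$ from the root is eventually constant. Taken literally, this includes the comb. So \cite[Corollary 5.5]{EEG} must be read with the stronger condition used in its proof, namely that beyond some level the tree consists of finitely many disjoint infinite paths.
\end{ex}

For right rooted quivers the next result is the module case of \cite[Theorem B]{HJ}.

\begin{thm}\label{cot}
Let $(\cC,\cD)$ be a cotorsion pair in $R\Mod$. Then $((Q,\cC),\Psi_\loc(\cD))$ is a cotorsion pair in $(Q,R\Mod)$ if and only if one of the following holds:
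\begin{enumerate}
\item $Q$ is right rooted;
\item $Q\in\mathfrak I$, and $\cC$ is closed under direct limits of sequences.
\end{enumerate}
\end{thm}
\pf By Lemma \ref{ext}, $(Q,\cC)^\perp\subseteq\Psi_\loc(\cD)$. Let $D\in\cD$ and let $w$ be a vertex, finite or at infinity. The values of $e_*^w(D)$ are products of copies of $D$, and each $\psi_{\Gamma_v}$ is surjective with kernel $D$ or $0$. So $e_*^w(D)\in\Psi_\loc(\cD)$. Taking $w$ finite gives ${}^\perp\Psi_\loc(\cD)\subseteq(Q,\cC)$. Thus the two classes form a cotorsion pair exactly when they are orthogonal.

Suppose that they are orthogonal. The representations $M$ used for (2)$\Rightarrow$(3) in Theorem \ref{main} have values $R$ or $0$, and $\Psi_\loc(\Inj)\subseteq\Psi_\loc(\cD)$. So that argument gives $Q\in\mathfrak I$. If $Q$ is not right rooted, choose an infinite path $\pi$, whose vertices are necessarily distinct. Any sequence $N_0\to N_1\to\cdots$ in $\cC$ defines a representation $L\in(Q,\cC)$ supported on $\pi$. By \eqref{adj},
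\[
\Ext^1_R(\varinjlim N_n,D)\cong\Ext^1(L,e_*^\pi(D))=0\qquad(D\in\cD).
\]
Hence $\varinjlim N_n\in\cC$.

Conversely, assume (1) or (2), and let $0\neq M\in(Q,\cC)$ and $X\in\Psi_\loc(\cD)$. The support of $M$ contains either a vertex from which no arrow leads into the support, or an infinite path without branching vertices. The restriction of $M$ to this vertex or path is a subrepresentation, and the quotient is again in $(Q,\cC)$. Continuing transfinitely, we filter $M$ by stalks and by representations $L$ as above, supported on paths without branching vertices. The latter occur only in case (2). By (E1) and Lemma \ref{ext}, it remains to prove $\Ext^1(L,X)=0$.

Let $f_n:N_n\to N_{n+1}$ be the maps of $L$. By \eqref{std}, $\Ext^1(L,X)$ is the cokernel of
\[
\prod_n\Hom_R(N_n,X(v_n))\to\prod_n\Hom_R(N_n,X(v_{n+1})),\quad(\phi_n)\mapsto(X(a_{n+1})\phi_n-\phi_{n+1}f_n).
\]
The map $X(v_0)\to X(v_{n+1})$ is surjective with kernel in $\cD$, so every map $N_n\to X(v_{n+1})$ lifts to $X(v_0)$. Our cokernel is therefore a quotient of the cokernel of the endomorphism $(\phi_n)\mapsto(\phi_n-\phi_{n+1}f_n)$ of $\prod_n\Hom_R(N_n,X(v_0))$. That cokernel is $\Ext^1_R(\varinjlim N_n,X(v_0))=0$. \epf

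\rk The dual problem is easier. Recall from \cite{EEG} that $Q$ is \emph{sink projective} if its projective representations are those with projective values for which all the maps $\bigoplus_{t(a)=v}X(s(a))\to X(v)$ are split monomorphisms. Left rooted quivers are sink projective \cite[Theorem 3.1]{EnEst}, and no other quiver is. Indeed, given a path $\cdots\to u_1\to u_0$, the representation $P=\varinjlim F_{u_n}(R)\neq0$ has free values and all these maps are bijective. So for every $n$, each element of $P$ is a sum of images of paths of length $n$. No nonzero element of a direct sum of representations $F_v(R)$ has this property, and hence $P$ is not projective.

\section{Injective representations of arbitrary quivers}\label{arbitrary}

Outside $\mathfrak I$ a stronger condition than ii) is needed, and the first candidate is iii). For trees over a field, iii) is a flabbiness condition, and its sufficiency is a case of the known fact that flabby sheaves of vector spaces are injective (see \cite[Exercise II.10]{KS}, and \cite{BM} for persistence modules). In general the answer depends on both the quiver and the ring.

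We refer to \cite{Sten} for torsion theories, all of which will be hereditary. A nonzero torsion-free module is \emph{cocritical} if all its proper quotients are torsion. A cocritical module is uniform, its nonzero submodules are cocritical, and any nonzero map from it to a torsion-free module is injective. The ring $R$ has \emph{left Gabriel dimension} if every torsion theory with a nonzero torsion-free module has a cocritical module. This is a standard reformulation of the definition in \cite{GR}. A left noetherian ring has this property: take $R/I$, where $I$ is maximal among the proper left ideals with torsion-free quotient.

\begin{lem}\label{gab}
\begin{enumerate}
\item Suppose that $R$ has left Gabriel dimension, and let $M\neq0$ be a representation. There is a torsion theory for which all values of $M$ are torsion-free and some $M(v)$ has a cocritical submodule.
\item Consider a torsion theory without cocritical modules. Let $L$ be torsion-free, let $B\subseteq L\setminus\{0\}$ be finite, and let $b\in B$. There is a submodule $K\subseteq L$ such that $L/K$ is torsion-free, $K\cap B=\emptyset$ and $K\cap Rb\neq0$.
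\end{enumerate}
\end{lem}
\pf (1) Take the torsion theory cogenerated by the modules $E(M(v))$. A cocritical module has a nonzero map to some $E(M(v))$. This map is injective, and its image meets $M(v)$.

(2) For $H\subseteq L$, let $H^c/H$ be the torsion submodule of $L/H$. Choose a nonzero submodule $H\subseteq Rb$ with $|H^c\cap B|$ minimal. Suppose that $f\in H^c\cap B$. By minimality, $f\in(H')^c$ for every nonzero submodule $H'\subseteq H$. The module $H\cap Rf$ is nonzero, since otherwise $Rf$ would be torsion. Its quotient by any nonzero submodule $H'$ lies in $(H')^c/H'$, and so is torsion. Thus $H\cap Rf$ is cocritical, a contradiction. Hence $K=H^c$ has the required properties. \epf

We say that $Q$ \emph{contains a binary tree} if there is a nonempty set $Z$ of vertices, each of which is the source of two incomparable paths ending in $Z$.

\begin{thm}\label{anti}
Conditions {\rm i)} and {\rm iii)} characterize the injective objects of $(Q,R\Mod)$ if and only if both of the following hold:
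\begin{enumerate}
\item $Q$ has no chain of bigons;
\item $R$ has left Gabriel dimension, or $Q$ contains no binary tree.
\end{enumerate}
In particular, they do so for every tree over every left noetherian ring.
\end{thm}
\pf Assume (1) and (2). By Lemmas \ref{ext} and \ref{test}(1), it suffices to find a nonzero monomial subrepresentation in each $M\neq0$. We may assume that $M$ contains no nonzero stalk. Apply \eqref{min} to the support of $M$, and replace $M$ by the subrepresentation generated by $M(u)$. Then there is at most one path between any two vertices of the support.

It is now enough to find a nonzero submodule $N\subseteq M(v)$ on which each path with source $v$ is either zero or injective. Indeed, the paths that are injective on $N$ form a set $\Theta_A$ and have distinct ends, so $N$ generates a copy of $S_A(N)$.

If $R$ has left Gabriel dimension, the cocritical module of Lemma \ref{gab}(1) will do. If $Q$ contains no binary tree, there is a vertex $v$ in the support such that any two paths from $v$ into the support are comparable. A nonzero element of $M(v)$ survives along an infinite path, and so is killed by none of these paths. Hence $N=M(v)$ will do.

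Conversely, suppose that i) and iii) imply injectivity. Then (1) follows from Lemmas \ref{test}(2) and \ref{bigon}. Suppose that (2) fails. Fix a torsion theory that has a nonzero torsion-free module but no cocritical module.

For each finite binary word $\sigma$ we construct a left ideal $I_\sigma$ with $R/I_\sigma$ torsion-free, and a finite set $B_\sigma\subseteq R\setminus I_\sigma$. Let $I_\emptyset$ be the torsion submodule of $R$, and let $B_\emptyset=\{1\}$. Given $I_\sigma$ and $B_\sigma$, apply Lemma \ref{gab}(2) successively for each $b\in B_\sigma$, enlarging the ideal each time. This gives a left ideal $I_{\sigma0}\supseteq I_\sigma$ that has torsion-free quotient and is disjoint from $B_\sigma$. It also gives elements $r_b\in R$, depending on $\sigma$, with $r_bb\in I_{\sigma0}\setminus I_\sigma$. Put
\[
B_{\sigma0}=B_\sigma,\qquad I_{\sigma1}=I_\sigma,\qquad B_{\sigma1}=B_\sigma\cup\{r_bb:b\in B_\sigma\}.
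\]

Since $Q$ contains a binary tree, there are paths $p_\sigma$ with a common source $v$ such that $p_\emptyset$ is trivial and $p_{\sigma0},p_{\sigma1}$ are incomparable extensions of $p_\sigma$. For a path $q$ with source $v$, let $\sigma(q)$ be the longest word such that $q$ extends $p_{\sigma(q)}$. The ideals $I_{\sigma(q)}$ increase as $q$ is extended. So $F_v(R)$ has a quotient $M$ with
\[
M(w)=\bigoplus_{q\in Q(v,w)}q(R/I_{\sigma(q)}).
\]
Call the nonzero elements $x_{\sigma,b}=p_\sigma(b+I_\sigma)$, $b\in B_\sigma$, \emph{special}.

By Lemma \ref{test}(2), $M$ lies in a representation with a filtration $(C_\alpha)$ whose factors are monomial. The first term that contains a special element has the form $C_{\alpha+1}$. All special elements of $C_{\alpha+1}$ have nonzero image in $C_{\alpha+1}/C_\alpha\cong S_A(N)$. Choose one, $x_{\sigma,b}$, whose image has the fewest nonzero components.

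The elements $x_{\sigma0,b}$ and $x_{\sigma1,b}$ are special and are obtained from $x_{\sigma,b}$ by applying paths, so they lie in $C_{\alpha+1}$. In $S_A(N)$, a path either kills a component or moves it unchanged, and different components go to different places. By minimality no component is killed. So the images of $x_{\sigma0,b}$ and $x_{\sigma1,b}$ have the same annihilator in $R$. But $r_bx_{\sigma0,b}=0$. Hence the special element $r_bx_{\sigma1,b}=x_{\sigma1,r_bb}$ lies in $C_\alpha$, a contradiction. \epf

To reach all quivers we must allow relations between parallel paths. We do this with leading terms, as in the theory of Gr\"obner bases for path algebras \cite{Green}. Well-order $\Gamma$. Order the paths $a_n\cdots a_1$ with a given source first by length and then lexicographically by $(a_1,\dots,a_n)$. This is a well-ordering, and $q<p$ with $t(q)=t(p)$ implies $rq<rp$.

Let $A$ be an antichain at $v$. A \emph{perturbation of $A$ over $N$} is a family $\lambda$ of endomorphisms $\lambda_{p,q}$ of $N$, indexed by the pairs $p\in A$, $q\in\Theta_A$ with $q<p$ and $t(q)=t(p)$. We require that for each $p$ only finitely many of them are nonzero. A perturbation defines a morphism
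\[
\gamma:\bigoplus_{p\in A}F_{t(p)}(N)\to F_v(N),
\]
which sends $rx$ in the summand indexed by $p$ to $rpx-\sum_qrq\lambda_{p,q}(x)$. Let $S_{A,\lambda}(N)$ be its cokernel.

The paths $rp$ are distinct, and they are exactly the paths with source $v$ outside $\Theta_A$. Consider the endomorphism of $F_v(N)(w)$ given by $\gamma$ on these components and by the identity on the others. It is unitriangular with respect to a well-ordering, and hence bijective. Therefore $\gamma$ is a monomorphism, and the natural map gives an isomorphism
\begin{equation}\label{values}
\bigoplus_{q\in\Theta_A,\,t(q)=w}qN\cong S_{A,\lambda}(N)(w).
\end{equation}
So every injective representation $X$ satisfies the following condition.
\begin{enumerate}
\item[iv)] For every indecomposable injective module $E$, every antichain $A$ at a vertex $v$ and every perturbation $\lambda$ of $A$ over $E$, the map
\[
\Hom_R(E,X(v))\to\prod_{p\in A}\Hom_R(E,X(t(p))),\quad\phi\mapsto\Big(X(p)\phi-\sum_qX(q)\phi\lambda_{p,q}\Big)_{p\in A},
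\]
is surjective.
\end{enumerate}
If $\Ext^1_R(E,X(v))=0$, the cokernel of this map is $\Ext^1(S_{A,\lambda}(E),X)$.

\begin{thm}\label{every}
Conditions {\rm i)} and {\rm iv)} characterize the injective representations of every quiver over $R$ if and only if $R$ has left Gabriel dimension.
\end{thm}
\pf In the infinite binary tree all perturbations are empty, so iii) implies iv). The necessity of Gabriel dimension therefore follows from Theorem \ref{anti}.

Assume that $R$ has left Gabriel dimension, and let $M\neq0$ be a representation of any quiver. By Lemma \ref{test}(1), it is enough to embed a nonzero subrepresentation of $M$ in some $S_{A,\lambda}(E)$ as in iv). Take a torsion theory and a cocritical module $N\subseteq M(v)$ as in Lemma \ref{gab}(1). Then $E=E(N)$ is indecomposable.

Denote the module of quotients by a bar. We have $N\subseteq\overline N\subseteq E$, and localizing each value gives a representation $\overline M\supseteq M$. The modules of quotients form an abelian category whose monomorphisms are the injective maps \cite[Chapters IX and X]{Sten}, and $\overline N$ is a simple object of it. So $D=\End_R(\overline N)$ is a division ring. Moreover, $D$-independent maps $\phi_1,\dots,\phi_k:\overline N\to\overline M(w)$ induce an injection $\overline N^k\to\overline M(w)$. Indeed, a nonzero kernel would contain a copy of $\overline N$, and this would give a relation $\sum\phi_id_i=0$.

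Let $\iota:\overline N\to\overline M(v)$ be the inclusion, and put $\iota_q=\overline M(q)\iota$. Let $\Theta$ be the set of paths $q$ with source $v$ such that $\iota_q$ is not a $D$-linear combination of the $\iota_{q'}$ with $q'<q$ and $t(q')=t(q)$. The complement of $\Theta$ is closed under extension of paths, so $\Theta=\Theta_A$ for an antichain $A$. The maps $\iota_q$ with $q\in\Theta$ and a given end are independent. By well-ordering, for each $p\in A$ we can write $\iota_p=\sum_q\iota_q\lambda_{p,q}$, with $q\in\Theta$, $q<p$, $t(q)=t(p)$ and $\lambda_{p,q}\in D$.

Thus $\iota$ induces a morphism $S_{A,\lambda}(\overline N)\to\overline M$, which is injective by \eqref{values}. Its image contains $N$, and so meets $M$ in a nonzero subrepresentation. Finally, extend each $\lambda_{p,q}$ to an endomorphism $\mu_{p,q}$ of $E$, extending zero by zero. By \eqref{values} again, the induced morphism $S_{A,\lambda}(\overline N)\to S_{A,\mu}(E)$ is injective. \epf

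\begin{ex}
Let $Q$ be a single loop $x$ and let $R=k$ be a field. A nonempty antichain is $\{x^n\}$, and iv) says that every monic polynomial acts surjectively. We recover the description of the injective $k[x]$-modules as the divisible ones, whereas ii) only asks for divisibility by $x$.
\end{ex}

\section{Applications: Gorenstein representations}\label{gorenstein}

An exact complex $T$ of injective objects is \emph{totally acyclic} if $\Hom(J,T)$ is exact for every injective $J$. The cycles of such complexes are the \emph{Gorenstein injective} objects. Three elementary facts hold both for modules and for representations.
\begin{enumerate}
\item[(G1)] For an exact complex $T$ of injectives, $\Hom(M,T)$ is exact if and only if $\Ext^1(M,Z)=0$ for all cycles $Z$ of $T$.
\item[(G2)] If $M$ has finite injective dimension and $G$ is Gorenstein injective, then $\Ext^1(M,G)=0$. This follows from (G1) by induction on the dimension.
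\item[(G3)] Each Gorenstein injective $G$ fits into an exact sequence $0\to G'\to J\to G\to0$ with $J$ injective and $G'$ Gorenstein injective. So $G$ is injective if it is left orthogonal to all Gorenstein injectives.
\end{enumerate}

Let $\GI$ be the class of Gorenstein injective modules and let $\cW={}^\perp\GI$. \v Saroch and \v S\v tov\'{\i}\v cek \cite[Theorem 5.6]{SS} proved that, over any ring, $(\cW,\GI)$ is a hereditary cotorsion pair generated by a set. Thus $\Ext^i_R(\cW,\GI)=0$ for $i\geq1$, the class $\cW$ is closed under kernels of epimorphisms, and $\GI=\cW_0^\perp$ for a set $\cW_0\subseteq\cW$. We may assume that $R\in\cW_0$.

\begin{lem}\label{G1}
Suppose that $Q$ has no chain of bigons or that $R$ is left noetherian. Then every Gorenstein injective representation lies in $(Q,\cW)^\perp$.
\end{lem}
\pf Let $E$ be an injective module. We claim that $F_v(E)$ is $(Q,\Inj)$-filtered. This is clear if $R$ is left noetherian. In the other case, let $S_A(E)\neq0$ be a monomial quotient of $F_v(E)$. Apply \eqref{min} to the set of ends of the paths in $\Theta_A$, and choose $p\in\Theta_A$ ending at the resulting vertex $u$. The extensions of $p$ in $\Theta_A$ have distinct ends. They therefore span a subrepresentation with values $E$ or $0$, and the quotient is again monomial. Transfinite iteration proves the claim.

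Let $T$ be a totally acyclic complex of representations. By the claim, (G2), (E1) and (G1), the complex $\Hom_R(E,T(v))\cong\Hom(F_v(E),T)$ is exact. So $T(v)$ is totally acyclic, and Gorenstein injective representations have values in $\GI$.

Now let $G$ be Gorenstein injective, take $G'$ as in (G3), and let $M\in(Q,\cW)$. Then $\Ext^1(M,G)\cong\Ext^2(M,G')$, and the latter group vanishes by \eqref{std}. \epf

\begin{lem}\label{G2}
Let $\cS\subseteq(Q,\cW)$ be a set that contains $F_v(W)$ for all $v\in V$ and $W\in\cW_0$. Suppose that every member of $\cS^\perp$ with injective values is injective. Then $\cS^\perp=(Q,\cW)^\perp$, and all members of this class are Gorenstein injective.
\end{lem}
\pf The members of $\cS^\perp$ have values in $\GI$. By (G3) and the hypothesis, those that also have values in $\cW$ are injective. For any $M$, consider the sequence $0\to Y\to C\to M\to0$ of (E2). Here $C\in(Q,\cW)$ by (E1).

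If $M\in(Q,\cW)$, then $Y\in(Q,\cW)$. So $Y$ is injective and the sequence splits. By (E1), $M$ is left orthogonal to $\cS^\perp$. This proves that $\cS^\perp=(Q,\cW)^\perp$.

If instead $M\in\cS^\perp$, then $C\in\cS^\perp$, and so $C$ is injective. Repeating this with $Y$ in place of $M$, we get a left resolution of $M$ by injectives with all syzygies in $\cS^\perp$. Splice it with an injective resolution of $M$ to get an exact complex $T$. An injective representation $J$ lies in $(Q,\cW)$, and so do its syzygies in a projective resolution. Hence $\Ext^i(J,\cS^\perp)=0$ for all $i\geq1$. It follows that $\Ext^1(J,Z)=0$ for all cycles $Z$ of $T$, and $T$ is totally acyclic by (G1). \epf

The ``if'' part of (1) below was proved for Gorenstein rings in \cite[Corollary 6.3]{EEG}, and for right rooted quivers in \cite{EHS}.

\begin{thm}\label{gor}
Let $Q$ be a quiver and $R$ a ring.
\begin{enumerate}
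\item The class of Gorenstein injective representations equals $\Psi_\loc(\GI)$ if and only if $Q\in\mathfrak I$.
\item It equals $\Psi_\all(\GI)$ if and only if $Q$ and $R$ satisfy the two conditions of Theorem \ref{anti}.
\item If $R$ is left noetherian, then a representation of $Q$ is Gorenstein injective if and only if its values are Gorenstein injective and it satisfies {\rm iv)}.
\end{enumerate}
\end{thm}
\pf We prove (1) and (2) together. By Theorems \ref{main} and \ref{anti}, we must show that $\Psi_\cT(\GI)$ is the class of Gorenstein injectives if and only if $\Psi_\cT(\Inj)$ is the class of injectives.

Assume the former, and let $X\in\Psi_\cT(\Inj)$. Then $X$ is Gorenstein injective and has injective dimension at most one. By (G2) and (G3), it is injective.

Assume the latter. By Lemmas \ref{test}(2) and \ref{bigon}, $Q$ has no chain of bigons. Let
\[
\cS=\{S_A(W):A\in\cT,\ W\in\cW_0\}\subseteq(Q,\cW).
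\]
By Lemma \ref{ext}, $\cS^\perp=\Psi_\cT(\GI)$. If $X\in\cS^\perp$ has injective values, then each $\psi_A^X$ with $A\in\cT$ is an epimorphism onto an injective module with Gorenstein injective kernel. It splits by (G2). So $X$ lies in $\Psi_\cT(\Inj)$ and is injective. Lemmas \ref{G1} and \ref{G2} now show that $\cS^\perp$ is the class of Gorenstein injective representations.

For (3), let $\cS$ consist of the $F_v(W)$ with $W\in\cW_0$ together with the $S_{A,\lambda}(E)$, where $E$ runs through a set of representatives of the indecomposable injective modules. By \eqref{values}, $\cS\subseteq(Q,\cW)$. The class $\cS^\perp$ consists of the representations with values in $\GI$ that satisfy iv). By Theorem \ref{every}, the hypothesis of Lemma \ref{G2} holds. We conclude by Lemmas \ref{G1} and \ref{G2}. \epf

\rk By Theorem \ref{every}, the criterion given by i) and iv) cannot be extended to all quivers over any ring without left Gabriel dimension. We do not know whether the noetherian hypothesis in Theorem \ref{gor}(3) can be weakened to left Gabriel dimension. It is needed only for the first step in the proof of Lemma \ref{G1}.

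\begin{thebibliography}{99}

\bibitem{AAPS}
G. Abrams, G. Aranda Pino, F. Perera and M. Siles Molina. {\sl Chain conditions for Leavitt path algebras.} Forum Math. {\bf 22} (2010), 95--114.

\bibitem{BM}
P. Bubenik and N. Mili\'cevi\'c. {\sl Homological algebra for persistence modules.} arXiv:1905.05744.

\bibitem{ET}
P. Eklof and J. Trlifaj. {\sl How to make Ext vanish.} Bull. London Math. Soc. {\bf 33} (2001), 41--51.

\bibitem{EnEst}
E. Enochs and S. Estrada. {\sl Projective representations of quivers.} Comm. Algebra {\bf 33} (2005), 3467--3478.

\bibitem{EEG}
E. Enochs, S. Estrada and J.R. Garc\'{\i}a Rozas. {\sl Injective representations of infinite quivers. Applications.} Canad. J. Math. {\bf 61} (2009), 315--335.

\bibitem{EEO}
E. Enochs, S. Estrada and S. \"Ozdemir. {\sl Transfinite tree quivers and their representations.} Math. Scand. {\bf 112} (2013), 49--60.

\bibitem{EnHer}
E. Enochs and I. Herzog. {\sl A homotopy of quiver morphisms with applications to representations.} Canad. J. Math. {\bf 51} (1999), 294--308.

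\bibitem{Ephrem}
M. Ephrem. {\sl Characterizing liminal and type I graph $C^*$-algebras.} J. Operator Theory {\bf 52} (2004), 303--323.

\bibitem{EHS}
H. Eshraghi, R. Hafezi and Sh. Salarian. {\sl Total acyclicity for complexes of representations of quivers.} Comm. Algebra {\bf 41} (2013), 4425--4441.

\bibitem{Gabriel}
P. Gabriel. {\sl Unzerlegbare Darstellungen I.} Manuscripta Math. {\bf 6} (1972), 71--103.

\bibitem{GR}
R. Gordon and J.C. Robson. {\sl The Gabriel dimension of a module.} J. Algebra {\bf 29} (1974), 459--473.

\bibitem{Green}
E.L. Green. {\sl Multiplicative bases, Gr\"obner bases, and right Gr\"obner bases.} J. Symbolic Comput. {\bf 29} (2000), 601--623.

\bibitem{HJ}
H. Holm and P. J{\o}rgensen. {\sl Cotorsion pairs in categories of quiver representations.} Kyoto J. Math. {\bf 59} (2019), 575--606.

\bibitem{Jiao}
P. Jiao. {\sl Projective objects in the category of pointwise finite dimensional representations of an interval finite quiver.} arXiv:1804.04282.

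\bibitem{KS}
M. Kashiwara and P. Schapira. {\sl Sheaves on manifolds.} Springer-Verlag, 1990.

\bibitem{Mitchell}
B. Mitchell. {\sl Rings with several objects.} Adv. Math. {\bf 8} (1972), 1--161.

\bibitem{SaSt}
M. Saor\'{\i}n and J. \v S\v tov\'{\i}\v cek. {\sl On exact categories and applications to triangulated adjoints and model structures.} Adv. Math. {\bf 228} (2011), 968--1007.

\bibitem{SS}
J. \v Saroch and J. \v S\v tov\'{\i}\v cek. {\sl Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules.} Selecta Math. (N.S.) {\bf 26} (2020), Paper No. 23.

\bibitem{Sten}
B. Stenstr\"om. {\sl Rings of quotients.} Springer-Verlag, 1975.

\end{thebibliography}
\end{document}
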